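\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Th}{\bm\Theta}
\newcommand{\bB}{\bm B}
\newcommand{\bS}{\bm S}
\newcommand{\bG}{\bm G}
\newcommand{\bI}{\bm I}
\newcommand{\bK}{\bm K}
\newcommand{\bF}{\bm F}
\newcommand{\bD}{\bm D}
\newcommand{\bPhi}{\bm\Phi}
\newcommand{\bkap}{\bm\kappa}
\newcommand{\eps}{\bm\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\title{Hypergeometric Markov additive processes:\\ factorisation, potentials and applications}
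\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Rivero and \c{S}eng\"ul predicted that the deep factorisation of the stable process belongs to a general class of `hypergeometric' Markov additive processes with explicit matrix Wiener--Hopf factors. We construct such a class. The number of phases and the modulating chain are arbitrary. Up to a change of scale, the L\'evy components may be any processes which have exponential moments and are regular for both half-lines. Only the laws of the jumps at a change of phase are prescribed. Each factor is a matrix hypergeometric series times a diagonal matrix, and the factorisation is a non-commutative form of Euler's reflection formula. The series depends on a constant matrix, which we give as a convergent power series in the switching rates. We evaluate this matrix in closed form in three families, one of which contains every irreducible member of the class with two phases.

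As an application, we find first exit and first entrance laws for stable processes on $n$ rays, with parameters that depend on the ray. These extend the formulae of Rogozin and of Blumenthal, Getoor and Ray.
\medskip

\noindent{\it Subject classification:} 60G51, 60G52, 60G18, 47A68.

\noindent{\it Key words:} Markov additive processes, Wiener--Hopf factorisation, stable processes, hypergeometric functions, difference equations.
\end{abstract}

\section{Introduction and main results}

Let $\chi$ be a possibly killed L\'evy process with Laplace exponent $\psi$. Its Wiener--Hopf factorisation reads
\begin{equation}\label{eq:scalar}
-\psi(z)=\phi(-z)\hat\phi(z),\qquad z\in\iu\R,
\end{equation}
where the Bernstein functions $\phi$ and $\hat\phi$ are the exponents of the ascending and descending ladder height processes; see \cite[Chapter 6]{Kbook}. Many explicit fluctuation identities come from the hypergeometric class \cite{KP}, in which both factors are ratios of gamma functions. That class grew out of a few examples attached to stable processes \cite{CC}.

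A Markov additive process (MAP) $(\xi,J)$ on $\R\times\{1,\dots,n\}$ has a matrix exponent $\bF$, defined by $\mathbf E_{0,i}[e^{z\xi_t};J_t=j]=(e^{t\bF(z)})_{ij}$. Let $\bm\pi$ be a positive vector with $\bm\pi^T\bF(0)\le0$ and put $\bm\Delta=\diag(\bm\pi)$. The dual MAP has exponent $\bm\Delta^{-1}\bF(-z)^T\bm\Delta$. With suitably normalised local times, the analogue of \eqref{eq:scalar} is
\begin{equation}\label{eq:WH}
-\bF(z)=\bm\Delta^{-1}\hat\bkap(z)^T\bm\Delta\,\bkap(-z),\qquad z\in\iu\R,
\end{equation}
where $\bkap$ and $\hat\bkap$ are the exponents of the ascending ladder MAPs of the process and of its dual \cite{Kaspi,DDK,DTW}.

One can solve \eqref{eq:scalar} by taking logarithms, but no such general method is known for matrices \cite{KAMR}. MAPs with one-sided or phase-type jumps can be treated by matrix-analytic methods \cite{Asm,Breuer}. Beyond these, the main example is the \emph{deep factorisation} of the two-phase MAP which underlies the stable process. It was found by Kyprianou \cite{K16} and, through potentials, by Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS}. An isotropic version appears in \cite{KRSat}. D\"oring, Trottner and Watson \cite{DTW} characterised the pairs $\bkap,\hat\bkap$ which can occur in \eqref{eq:WH}. They noted that the deep factorisation was the only explicit example known to them, and they added spectrally one-sided and double exponential examples.

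At the end of \cite[Section 1.2]{KRS} it is predicted that the deep factorisation is one member of a general class of `hypergeometric' MAPs with explicit factors. The methods of \cite{K16,KRS} start from exit laws already known for the stable process, so they do not produce such a class. In this paper we construct one. We compute the factors directly and deduce the exit laws from them.

We need some notation. Throughout, $\Th=\diag(\theta_1,\dots,\theta_n)$ with $\theta_i\in(0,1)$. Scalars stand for multiples of the identity $\bI$, functions of a diagonal matrix act on its diagonal entries, and $\eps_j$ is the $j$-th unit column vector. Inequalities between matrices or vectors are entrywise.

Let $\bB=(b_{ij})$ be a complex $n\times n$ matrix. Fix $j$, put $\bD_k=k+\theta_j-\Th$, and define vectors $\bm e_k,\bm o_k$, which depend on $j$, by
\begin{equation}\label{eq:eo}
\bm e_0=\eps_j,\quad \bm o_0=0,\qquad
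\bm o_{k+1}=\tfrac12(\bD_k\bm o_k-\bB\bm e_k),\qquad
\bm e_{k+1}=\bD_{k+1}^{-1}\bB\bm o_{k+1}.
\end{equation}
Our matrix hypergeometric function $\bG_{\Th,\bB}$ is given column by column as
\begin{equation}\label{eq:G}
\bG_{\Th,\bB}(\lambda)\eps_j=\sum_{k\ge0}\frac{\bm e_k+\bm o_k}{\Gamma(\lambda+\theta_j+k)},\qquad\lambda\in\C.
\end{equation}
The series converges geometrically. For $\bB=0$ it reduces to $\Gamma(\lambda+\Th)^{-1}$.

Next, for a matrix $\bS=(s_{ij})$ put
\begin{equation}\label{eq:K}
k_{ij}(x)=s_{ij}\frac{\Gamma(1-\theta_i+\theta_j)\,e^{(1-\theta_i)x}}{(1+e^x)^{1-\theta_i+\theta_j}},\qquad
\bK(z)=\int_\R e^{zx}\bm k(x)\,dx=\Gamma(1-\Th+z)\,\bS\,\Gamma(\Th-z).
\end{equation}
We call $(\Th,\bS)$ \emph{admissible} if $\bS\ge0$ and $\bK(0)\bm v\le\bm v$ for some strictly positive vector $\bm v$. Define
\begin{equation}\label{eq:B}
\bm g_1=\bm k,\qquad \bm g_{\ell+1}(x)=\int_{-\infty}^0\bm g_\ell(y)\bm k(x-y)\,dy,\qquad
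\bB(\bS)=2\sum_{\ell\text{ odd}}\bm g_\ell(0).
\end{equation}
This is a power series in the entries of $\bS$ with non-negative coefficients. We shall see that it converges for every admissible pair, and Theorem \ref{thm:closed} sums it in several cases. Before coming to MAPs, we show what these objects give for stable processes.

\subsection{Results on fluctuations of stable processes on rays}

Take $n$ copies of $(0,\infty)$, which we call rays. To ray $i$ attach a strictly stable process with two-sided jumps, index $\alpha_i\in(0,2)$ and positivity parameter $\rho_i=1-\hat\rho_i$. Thus $\alpha_i\rho_i,\alpha_i\hat\rho_i\in(0,1)$, and we take $\rho_i=1/2$ if $\alpha_i=1$. Let $(\mathfrak p_{ij})$ be a substochastic matrix. On ray $i$ the process $X$ moves as the $i$-th stable process. When a jump would take it to $-y<0$, it is placed at the point $y$ of ray $j$ with probability $\mathfrak p_{ij}$, and it is killed with the remaining probability. It is also killed if these switches accumulate. We write $|X|$ for the distance from the origin.

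The stable process on $\R$ has $n=2$, $\mathfrak p_{12}=\mathfrak p_{21}=1$, $\alpha_1=\alpha_2$ and $\rho_2=\hat\rho_1$. Taking $\mathfrak p_{12}=\mathfrak p_{21}<1$ instead gives the generating function of its number of changes of sign. The model also covers processes which follow different stable laws on the two half-lines, and the ricocheted stable processes of \cite{Budd,KPV}.

We treat two problems at once.
\begin{itemize}
\item \emph{Exit from the unit ball.} Here all $\alpha_i$ equal $\alpha$. Put $Y=|X|$, $a=\alpha$ and $\theta_i=\alpha\hat\rho_i$.
\item \emph{Entrance into the unit ball.} Here the $\alpha_i$ are arbitrary. Put $Y=1/|X|$, $a=1$ and $\theta_i=1-\alpha_i\hat\rho_i$.
\end{itemize}
In both cases put $s_{ij}=\mathfrak p_{ij}\sin(\pi\theta_i)/\pi$ and $\bB=\bB(\bS)$.

Two matrix functions appear in the answer. The first is
\begin{equation}\label{eq:w}
\bm w_\pm(y)\eps_j=y^{-a}\sum_{k\ge0}(\bm e_k\pm\bm o_k)\frac{(1-1/y)^{k+\theta_j-a}}{\Gamma(k+\theta_j+1-a)},\qquad y>1.
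\end{equation}
For the second, let $c>\theta_i$ and consider the following Fuchsian system for row vectors on $(0,1)$:
\begin{equation}\label{eq:ode}
\begin{split}
x(1-x)\bm f_{\rm e}'&=\bm f_{\rm e}\,(\Th-(c-1)x)-\bm f_{\rm o}\bB,\\
x(1+x)\bm f_{\rm o}'&=\bm f_{\rm o}\,(\Th+(c-1)x)-\bm f_{\rm e}\bB.
\end{split}
\end{equation}
It has a unique solution which is $(1-x)^{c-\theta_i-1}$ times a power series in $1-x$ with constant term $(\eps_i^T/\Gamma(c-\theta_i),\,0)$. The coefficients are given in \eqref{eq:frob}. We let $\bm f^c_\pm$ be the matrix whose $i$-th row is $\bm f_{\rm e}\pm\bm f_{\rm o}$.

\begin{theorem}[First exit and first entrance]\label{thm:exit}
In either problem, start $X$ on ray $i$ with $Y_0=x\in(0,1)$, and let $\tau=\inf\{t:Y_t>1\}$. The sub-probability measure $\mathbb P(\tau<\infty,\ Y_\tau\in dy,\ X_\tau\text{ on ray }j)$ has density
\[
\frac{\big[y\,\bm Z_+(x,y)+x\,\bm Z_-(x,y)\big]_{ij}}{y^2-x^2},\quad y>1,
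\qquad\text{where}\quad
\bm Z_\pm(x,y)=\bm f^{a+1}_\pm(x)\,(a-\Th\pm\bB)\,\bm w_\mp(y).
\]
\end{theorem}

\begin{prop}[Points of furthest and closest reach]\label{prop:reach}
In either problem, start $X$ on ray $i$ with $Y_0=1$. Then, for $1<y<\infty$,
\[
\mathbb P\Big(\sup_tY_t\in dy,\text{ attained on ray }j\Big)
=\Gamma(a)\,\bm f^a_+(1/y)_{ij}\,\big(\bG_{\Th,\bB}(0)\bm 1\big)_j\,\frac{dy}{y}.
\]
\end{prop}

For the stable process on $\R$, the laws in Theorem \ref{thm:exit} were found in \cite{BGR,Rog,KPW}, and those in Proposition \ref{prop:reach} in \cite{KRS}.

\subsection{Results on the factorisation of hypergeometric MAPs}

For each $i$, let $\chi_i$ be a L\'evy process, killed at a positive rate, for which $0$ is regular for both open half-lines. Let $\psi_i,\phi_i,\hat\phi_i$ be as in \eqref{eq:scalar}, and write $\bm\phi=\diag(\phi_i)$ and $\hat{\bm\phi}=\diag(\hat\phi_i)$. Assume that the factors extend to the left far enough that
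\begin{equation}\label{eq:H}
\lambda\mapsto\phi_i(\lambda-\theta_i)\quad\text{and}\quad\lambda\mapsto\hat\phi_i(\lambda-1+\theta_i)\quad\text{are Bernstein functions.}
\end{equation}

\begin{defn}\label{def:main}
Suppose that $\bS\ge0$ and that $\bK(0)\bm v\le\bm v$ for $\bm v=(\phi_i(0))_{i\le n}$. The \emph{hypergeometric MAP} with parameters $(\bm\phi,\hat{\bm\phi},\Th,\bS)$ is the MAP with exponent
\begin{equation}\label{eq:F}
\bF(z)_{ij}=\psi_i(z)\mathbf 1_{\{i=j\}}+s_{ij}\,\hat\phi_i(z)\Gamma(1-\theta_i+z)\,\Gamma(\theta_j-z)\phi_j(-z).
\end{equation}
\end{defn}

Lemma \ref{lem:exist} shows that this MAP exists. The inequality in the definition only says that $\bF(0)\bm1\le0$, so unkilled MAPs are included, whether they drift or oscillate.

The class is large. Suppose that the $\chi_i$ have exponential moments of both signs, and choose $h>0$ with $\psi_i(\pm h)<0$ for all $i$. By the Esscher transform, $\phi_i(\cdot-h)$ and $\hat\phi_i(\cdot-h)$ are Bernstein functions. Hence the processes $h\chi_i$ satisfy \eqref{eq:H} for every $\Th$, and $\bS$ can be chosen to give any switching probabilities. The basic example is
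\[
\phi_i(\lambda)=\frac{\Gamma(\lambda+c_i+\gamma_i)}{\Gamma(\lambda+c_i)},\qquad
\hat\phi_i(\lambda)=\frac{\Gamma(\lambda+\hat c_i+\hat\gamma_i)}{\Gamma(\lambda+\hat c_i)},\qquad
\gamma_i,\hat\gamma_i\in(0,1),\quad c_i\ge\theta_i,\quad \hat c_i\ge1-\theta_i.
\]
Here the $\chi_i$ are hypergeometric L\'evy processes, and both terms in \eqref{eq:F} are ratios of gamma functions. Our main result is the following.

\begin{theorem}[Factorisation]\label{thm:main}
Let $(\xi,J)$ be a hypergeometric MAP and let $\bB=\bB(\bS)$. Normalise the local times in phase $i$ as for $\chi_i$. Then, for $\lambda\ge0$, the ascending ladder MAPs of $(\xi,J)$ and of its dual have exponents
\begin{align*}
\bkap(\lambda)&=\bG_{\Th,\bB}(\lambda)\,\Gamma(\lambda+\Th)\,\bm\phi(\lambda),\\
\hat\bkap(\lambda)&=\bm\Delta^{-1}\bG_{1-\Th,\bB^T}(\lambda)\,\bm\Delta\,\Gamma(\lambda+1-\Th)\,\hat{\bm\phi}(\lambda),
\end{align*}
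and these satisfy \eqref{eq:WH}.
\end{theorem}

Behind this lies a matrix version of the identity $1/(\Gamma(z)\Gamma(1-z))=\sin(\pi z)/\pi$. It also characterises $\bB(\bS)$ by a finite system of equations. From now on $\mu_1,\dots,\mu_n$ are the eigenvalues of $\Th-\bB$, and $\nu_1,\dots,\nu_n$ are those of $\Th+\bB$.

\begin{theorem}[Reflection formula]\label{thm:refl}
\begin{enumerate}[label=(\roman*)]
\item For every complex matrix $\bB$ there is a matrix $\Sin_{\Th}(\bB)$, entire and odd in $\bB$, such that
\begin{equation}\label{eq:refl}
\bG_{1-\Th,\bB^T}(z)^T\,\bG_{\Th,\bB}(-z)=\frac{\sin\pi(\Th-z)}{\pi}-\Sin_{\Th}(\bB),\qquad z\in\C.
\end{equation}
If $(\Th,\bS)$ is admissible, then $\Sin_{\Th}(\bB(\bS))=\bS$.
\item Suppose that $\bS\ge0$ and that $\bK(0)$ has spectral radius less than $1$. Then $\bB(\bS)$ is the only solution of $\Sin_{\Th}(\bB)=\bS$ for which all $\mu_r$ and $\nu_r$ have real part in $(0,1)$. The $\mu_r$ are the zeros of
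\begin{equation}\label{eq:trigdet}
\det\big(\sin\pi(\Th-z)-\pi\bS\big)
\end{equation}
in $0<\Re z<1$, and the $\nu_r-1$ are its zeros in $-1<\Re z<0$.
\end{enumerate}
\end{theorem}

For any admissible pair, part (ii) applies to $t\bS$ with $t<1$, and $\bB(t\bS)\uparrow\bB(\bS)$ as $t\uparrow1$. So the $\mu_r$ and $\nu_r$ are always found by solving a polynomial equation of degree $2n$ in $e^{\iu\pi z}$. In the following cases $\bB(\bS)$ has a closed form. We do not claim one for general $(\Th,\bS)$.

\begin{theorem}[Closed forms]\label{thm:closed}
Let $(\Th,\bS)$ be admissible and let $\bB=\bB(\bS)$.
\begin{enumerate}[label=(\roman*)]
\item \underline{For equal $\theta_i$ and any $\bS$.} If $\Th=\theta\bI$, then $\bB=\pi^{-1}\arcsin(\pi\bS)$ and
\[
\bG_{\Th,\bB}(\lambda)=\sqrt\pi\,2^{1-\lambda-\theta}\;\frac1\Gamma\Big(\frac{\lambda+\theta-\bB}2\Big)\;\frac1\Gamma\Big(\frac{\lambda+\theta+1+\bB}2\Big),
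\]
where the matrix functions are defined by their power series.

\item \underline{For two phases.} Let $n=2$, $s_{12}s_{21}>0$ and $\delta=\theta_2-\theta_1\ne0$. Put
\[
\beta=\frac{\nu_1+\nu_2-\mu_1-\mu_2}4,\qquad m=\frac{\mu_1-\mu_2}2,\qquad m'=\frac{\nu_1-\nu_2}2,\qquad d=\frac{m'^2-m^2}{2\delta}.
\]
Then
\[
\bB=\begin{pmatrix}\beta-d&\omega(\delta)s_{12}\\ \omega(-\delta)s_{21}&\beta+d\end{pmatrix},
\]
where, with the product taken over the four choices of signs,
\[
\omega(\delta)=\frac{2^\delta\,\Gamma(\frac{1+\delta}2+\beta)\,\Gamma(\frac{1+\delta}2-\beta)}{\pi\,\Gamma(1+\delta)^2}\prod_{\pm,\pm}\Gamma\Big(1+\frac{\delta\pm m\pm m'}2\Big).
\]

\item \underline{For a star-shaped modulator.} Suppose that $s_{ij}=0$ unless exactly one of $i,j$ equals $n$. Then the same is true of $\bB$, and for $j<n$,
\[
b_{nj}=s_{nj}\,2^{\theta_n-\theta_j}\frac{\prod_{r\le n}\Gamma(1+\theta_j-\mu_r)}{\prod_{i<n}\Gamma(1+\theta_j-\theta_i)},\qquad
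b_{jn}=s_{jn}\,2^{\theta_j-\theta_n}\frac{\prod_{r\le n}\Gamma(1+\mu_r-\theta_j)}{\prod_{i<n}\Gamma(1+\theta_i-\theta_j)}.
\]
Moreover,
\[
\bG_{\Th,\bB}(\lambda)_{nj}=\frac{-b_{nj}}{2\Gamma(\lambda+\theta_j+1)}\;
{}_nF_{n-1}\left(\begin{matrix}(1+\theta_j-\mu_r)_{r\le n}\\ (1+\theta_j-\theta_i)_{i\ne j,n},\ \lambda+\theta_j+1\end{matrix};\frac12\right).
\]
\end{enumerate}
\end{theorem}

The potential measure $\bm U$ of the ascending ladder MAP has Laplace transform $\bkap^{-1}$. For the factors that arise from stable processes, the transform can be inverted.

\begin{cor}[Potentials]\label{cor:pot}
Suppose that $\phi_i(\lambda)=\Gamma(\lambda+a_i)/\Gamma(\lambda+\theta_i)$ with $0<a_i-\theta_i<1$. Then $\bm U_{ij}$ has density $\bm f^{a_i}_+(e^{-x})_{ij}$, $x>0$.
\end{cor}

Let us see how the deep factorisation fits in. For the stable process on $\R$ we have $\Th=\diag(\alpha\hat\rho,\alpha\rho)$ and $a_1=a_2=\alpha$. If $\alpha\le1$, then $\{\mu_1,\mu_2\}=\{0,\alpha\}$, and Theorem \ref{thm:closed}(iii) gives $b_{12}=2^{\alpha\hat\rho-\alpha\rho}\Gamma(1+\alpha\rho)/\Gamma(\alpha\hat\rho)$. Exchanging $\rho$ and $\hat\rho$ gives $b_{21}$. Substitution in \eqref{eq:ode} shows that the first row of $\bm f^\alpha_+(x)$ is
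\[
\left(\frac{(1-x)^{\alpha\rho-1}(1+x)^{\alpha\hat\rho}}{2^{\alpha\hat\rho}\,\Gamma(\alpha\rho)},\ \
\frac{(1-x)^{\alpha\rho}(1+x)^{\alpha\hat\rho-1}}{2^{\alpha\rho}\,\Gamma(\alpha\hat\rho)}\right).
\]
This agrees with \cite[Corollary 1.6]{KRS}, up to the normalisation of the columns. If $\alpha>1$, then $\{\mu_1,\mu_2\}=\{\alpha-1,1\}$, which explains why the formulae there change shape at $\alpha=1$. For $n=1$, Theorem \ref{thm:closed}(i) gives the factors of the positive ricocheted stable process written down in \cite{Budd,KPV}, for all values of the parameters.

The proof of Theorem \ref{thm:main} has two ingredients. First, the maxima of $\xi$ over successive sojourns form a Markov random walk whose step transform is conjugate to $\bK$, whatever the $\chi_i$ are. Second, after gamma factors are removed, $\bI-\bK$ is periodic, so its factors satisfy a difference equation of degree one. The link between periodic matrices and difference equations is due to Birkhoff \cite{Bir1,Bir2}; see \cite[Section 1]{Bor}. The theorems stated there require leading eigenvalues with non-real ratios, so we prove what we need directly. The gamma products in Theorem \ref{thm:closed} are connection formulae of the kind known for rigid Fuchsian systems \cite{Osh,Kon}. In particular, those in part (iii) are essentially the classical connection coefficients of ${}_nF_{n-1}$. Our proofs do not use that theory.

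\subsection{Outline of the paper}

Section \ref{sec:maps} constructs hypergeometric MAPs and reduces their ladder processes to that of a Markov random walk. Section \ref{sec:G} collects properties of $\bG$. Theorems \ref{thm:main} and \ref{thm:refl} and Corollary \ref{cor:pot} are proved in Section \ref{sec:main}, and Theorem \ref{thm:closed} in Section \ref{sec:closed}. Section \ref{sec:exit} deals with stable processes on rays.

\section{Markov additive processes}\label{sec:maps}

Write $v_i=\phi_i(0)$, and let $q_i=\phi_i(0)\hat\phi_i(0)$ be the killing rate of $\chi_i$.

\begin{lemma}\label{lem:exist}
The second term in \eqref{eq:F} equals $\int e^{zx}\Pi_{ij}(dx)$ for finite positive measures $\Pi_{ij}$ with $\sum_j\Pi_{ij}(\R)\le q_i$. In particular, $\bF$ is the exponent of a MAP.
\end{lemma}

\begin{proof}
If $\varphi$ is a Bernstein function, then $\varphi(u)/u$ is the Laplace transform of a positive measure. Hence $\Gamma(u)\varphi(u)=\Gamma(u+1)\cdot\varphi(u)/u$ is the two-sided Laplace transform of a positive measure, and this transform converges for $\Re u>0$. Apply this to the two functions in \eqref{eq:H}, with $u=\theta_j-z$ and $u=1-\theta_i+z$, and convolve. Finally, $\sum_j\Pi_{ij}(\R)=\hat\phi_i(0)(\bK(0)\bm v)_i\le q_i$.
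\end{proof}

The MAP can therefore be built from \emph{sojourns}. During a sojourn in phase $i$, the increments of $\xi$ are those of a fresh copy of $\chi_i$. When this copy is killed, with probability $\Pi_{ij}(dx)/q_i$ the process jumps by $x$ and starts a sojourn in phase $j$, where $j=i$ is allowed. With the remaining probability the MAP is killed.

Put
\begin{equation}\label{eq:Phi}
\bm g=\sum_{\ell\ge1}\bm g_\ell,\qquad \bPhi(\lambda;\bS)=\bI-\int_0^\infty e^{-\lambda x}\bm g(x)\,dx,\qquad \Re\lambda\ge0.
\end{equation}

\begin{lemma}\label{lem:conv}
If $\bS\ge0$, $\bm v>0$ and $\bK(0)\bm v\le\bm v$, then
\[
\sum_{\ell\ge1}\bm g_\ell(0)\bm v\le\sum_{\ell\ge1}\int_0^\infty\bm g_\ell(x)\bm v\,dx\le\bm v.
\]
Hence $\bB(t\bS)$ and $\bPhi(\lambda;t\bS)$ are power series in $t$ which converge absolutely for $|t|\le1$.
\end{lemma}

\begin{proof}
The functions $k_{ij}(x)v_j/v_i$ are the step densities of a possibly killed Markov random walk. Start it at $0$ in phase $i$. For $x>0$, the probability that it first becomes positive at step $\ell$, in $dx$ and in phase $j$, is $\bm g_\ell(x)_{ij}(v_j/v_i)\,dx$. This gives the second inequality. From \eqref{eq:K}, $\bm k(x+y)\ge e^{-y}\bm k(x)$ for $y\ge0$. Thus $\bm g_\ell(y)\ge e^{-y}\bm g_\ell(0)$, which gives the first.
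\end{proof}

\subsection{Ladder height process}

The local time $L$ of $\xi$ at its maximum is obtained by joining the local times of the components; see \cite[Section 2]{DTW}. In each sojourn, $L$ stays constant until $\xi$ exceeds the maxima of all earlier sojourns. From then on it grows as the local time at the maximum of the current copy of $\chi_i$, normalised so that the ladder exponent is $\phi_i$. By regularity, $L$ is continuous. The ascending ladder MAP $(H,J^+)$ is $(\xi,J)$ time-changed by the inverse of $L$. Its exponent is defined by $\mathbf E_{0,i}[e^{-\lambda H_t};J^+_t=j]=(e^{-t\bkap(\lambda)})_{ij}$. Thus
\[
\bm U_{ij}(dx)=\mathbf E_{0,i}\int_0^\infty\mathbf 1_{\{\xi_t\in dx,\,J_t=j\}}\,dL_t,\qquad
\int_{[0,\infty)} e^{-\lambda x}\bm U(dx)=\bkap(\lambda)^{-1},\quad\lambda>0.
\]

Let $M_\ell$ be the supremum of $\xi$ over sojourn number $\ell\ge0$, and let $I_\ell$ be the phase of that sojourn. Call $\ell$ a \emph{record} if $M_\ell>M_{\ell'}$ for all $\ell'<\ell$.

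\begin{prop}\label{prop:ladder}
For a hypergeometric MAP,
\begin{equation}\label{eq:records}
\bm U_{ij}(dx)\,v_j=\sum_{\ell\ge0}\mathbf P_{0,i}(\ell\text{ is a record},\ M_\ell\in dx,\ I_\ell=j),
\end{equation}
and $\bkap(\lambda)=\bPhi(\lambda;\bS)\bm\phi(\lambda)$ for $\lambda\ge0$.
\end{prop}

\begin{proof}
We use the Wiener--Hopf theorem for $\chi_j$ \cite[Theorem 6.15]{Kbook}. It says that the supremum of $\chi_j$ is independent of the drop from the supremum to the terminal value, and that their Laplace transforms are $\phi_j(0)/\phi_j(\lambda)$ and $\hat\phi_j(0)/\hat\phi_j(\lambda)$. In particular, the supremum has law $v_jU_j$, where $U_j$ is the ladder potential of $\chi_j$.

Condition on the past at the start of sojourn $\ell$. Suppose that it starts at $y$ in phase $j$, and that the earlier maximum is $M$, with $M=-\infty$ if $\ell=0$. Its expected contribution to $\bm U_{ij}(dx)$ is $\mathbf 1_{\{x>M\}}U_j(dx-y)$. The probability that it is a record with $M_\ell\in dx$ is $v_j$ times this. Summing over $\ell$ gives \eqref{eq:records}.

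The increment $M_{\ell+1}-M_\ell$ is made up of the drop in sojourn $\ell$, the switching jump, and the rise to the supremum in sojourn $\ell+1$. By the independence just quoted, $(M_\ell,I_\ell)$ is a Markov random walk, with step transform
\[
\frac{\hat\phi_i(0)}{\hat\phi_i(z)}\cdot\frac{\hat\phi_i(z)\bK(z)_{ij}\phi_j(-z)}{q_i}\cdot\frac{\phi_j(0)}{\phi_j(-z)}=\bK(z)_{ij}\frac{v_j}{v_i}.
\]
This is the walk in the proof of Lemma \ref{lem:conv}. The increments between successive records therefore have density $\bm g(x)_{ij}v_j/v_i$, $x>0$. Summing a geometric series, the Laplace transform of the right-hand side of \eqref{eq:records} at $\lambda>0$ is
\[
\frac{v_i}{\phi_i(\lambda)}\,\big(\bPhi(\lambda;\bS)^{-1}\big)_{ij}\frac{v_j}{v_i}.
\]
Hence $\bkap^{-1}=\bm\phi^{-1}\bPhi^{-1}$. The case $\lambda=0$ follows by continuity.
\end{proof}

\section{Results for the function $\bG$}\label{sec:G}

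In this section $\bB$ is any complex matrix, and $\bG_\pm=\bG_{\Th,\pm\bB}$. Replacing $\bB$ by $-\bB$ in \eqref{eq:eo} changes the sign of $\bm o_k$ and leaves $\bm e_k$ unchanged. Conjugating $\bB$ by a diagonal matrix conjugates $\bG_{\Th,\bB}$ by the same matrix. Put $\eta=\max_{i,j}|\theta_i-\theta_j|<1$.

\begin{lemma}\label{lem:G}
\begin{enumerate}[label=(\roman*)]
\item $\bG_{\Th,\bB}(\lambda)$ is entire in $(\lambda,\bB)$, and $\|\bG_{\Th,\bB}(0)\|\le Ce^{C\|\bB\|}$, where $C$ depends only on $\Th$. As $|\lambda|\to\infty$ in $\Re\lambda\ge0$,
\begin{equation}\label{eq:asym}
\bG_\pm(\lambda)\Gamma(\lambda+\Th)\eps_j=\eps_j+\frac{\bm e_1\pm\bm o_1}\lambda+O(|\lambda|^{-2}).
\end{equation}
\item We have
\begin{equation}\label{eq:rec}
\bG_\pm(\lambda)=(\lambda+\Th\mp\bB)\,\bG_\mp(\lambda+1).
\end{equation}
If $\bm Y_\pm$ are holomorphic in $\Re\lambda>0$, satisfy \eqref{eq:rec}, and $\bm Y_\pm(\lambda)\Gamma(\lambda+\Th)=\bI+O(1/\lambda)$ as $\lambda\to+\infty$, then $\bm Y_\pm=\bG_\pm$.
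\item We have
\begin{equation}\label{eq:det}
\det\bG_+(\lambda)=\frac{\pi^{n/2}\,2^{n-n\lambda-\tr\Th}}{\prod_{r}\Gamma\big(\frac{\lambda+\mu_r}2\big)\Gamma\big(\frac{\lambda+1+\nu_r}2\big)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t=\|\bB\|$. For $k\ge1$ we have $\bm o_{k+1}=\frac12(\bD_k-\bB)\bD_k^{-1}(\bD_k+\bB)\bm o_k$, with $\|\bD_k\|\le k+1$ and $\|\bD_k^{-1}\|\le1/(k-\eta)$. Writing $(x)_k$ for the rising factorial, we get
\[
\|\bm o_{k+1}\|\le t\,2^{-k-1}\frac{(t+2)_k^2}{(1-\eta)_k}.
\]
The binomial series at $9/10$ gives $(t+2)_k\le10^{t+2}(10/9)^kk!$. Also $k!/(1-\eta)_k=O(k+1)$, and $\|\bm e_k\|\le t\|\bm o_k\|/(1-\eta)$ for $k\ge1$. Hence
\begin{equation}\label{eq:coef}
\|\bm e_k\|+\|\bm o_k\|\le Ce^{Ct}(3/4)^kk!.
\end{equation}
This proves the first two claims. The left-hand side of \eqref{eq:asym} is $\sum_k(\bm e_k\pm\bm o_k)/(\lambda+\theta_j)_k$, and $|(\lambda+\theta_j)_k|\ge|\lambda|^2(k-1)!$ for $k\ge2$. So \eqref{eq:asym} also follows from \eqref{eq:coef}.

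(ii) In the $k$-th term of the right-hand side of \eqref{eq:rec}, write $\lambda+\Th-\bB=(\lambda+\theta_j+k)-(\bD_k+\bB)$. Comparing coefficients, it suffices to have $2\bm o_{k+1}=-(\bD_k+\bB)(\bm e_k-\bm o_k)$. This follows from \eqref{eq:eo}, because $\bD_k\bm e_k=\bB\bm o_k$ for all $k\ge0$. For the other sign, replace $\bB$ by $-\bB$. As for uniqueness, $\bG_\pm(\lambda)^{-1}\bm Y_\pm(\lambda)$ has period $2$ for large real $\lambda$. It also equals
\[
\Gamma(\lambda+\Th)\big(\bI+O(1/\lambda)\big)\Gamma(\lambda+\Th)^{-1}=\bI+O(\lambda^{\eta-1}),
\]
so it is $\bI$.

(iii) Both sides satisfy $D(\lambda)=\prod_r(\lambda+\mu_r)(\lambda+1+\nu_r)\,D(\lambda+2)$. Both are asymptotic to $\prod_i\Gamma(\lambda+\theta_i)^{-1}$ as $\lambda\to+\infty$. For the right-hand side this follows from the duplication formula and $\sum_r(\mu_r+\nu_r)=2\tr\Th$. Their ratio is periodic and tends to $1$, so it equals $1$.
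\end{proof}

\begin{lemma}\label{lem:mellin}
The functions $\bm f^c_\pm$ are well defined. For $c>\theta_i$, for $a<1+\min_j\theta_j$, and for all large $\lambda$,
\[
\int_0^1x^{\lambda-1}\eps_i^T\bm f^c_\pm(x)\,dx=\frac{\eps_i^T\bG_\pm(\lambda)^{-1}}{\Gamma(\lambda+c)},\qquad
\int_1^\infty y^{-\lambda}\bm w_\pm(y)\,dy=\Gamma(\lambda+a-1)\bG_\pm(\lambda).
\]
\end{lemma}

\begin{proof}
The second identity comes from integrating \eqref{eq:w} term by term with the beta integral, which \eqref{eq:coef} allows.

For the first, put $\gamma=c-\theta_i$ and substitute $\bm f_{\rm e}=\sum_{k\ge0}\bm p_k(1-x)^{\gamma-1+k}$ and $\bm f_{\rm o}=\sum_{k\ge0}\bm r_k(1-x)^{\gamma+k}$ in \eqref{eq:ode}. With terms of negative index equal to zero, this gives
\begin{equation}\label{eq:frob}
\begin{split}
\bm p_k(k+\Th-\theta_i)&=(k-1-\theta_i)\bm p_{k-1}+\bm r_{k-1}\bB,\\
2(\gamma+k)\bm r_k&=\bm p_k\bB+\bm r_{k-1}(3\gamma+3k-2-c-\Th)-(k-1-\theta_i)\bm r_{k-2}.
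\end{split}
\end{equation}
These equations determine all coefficients from $\bm p_0=\eps_i^T/\Gamma(\gamma)$. The coefficients of the system have only simple poles, at $0$ and $\pm1$. Hence the series converge for $|1-x|<1$, and the solution grows at most like a power of $1/x$ at $0$ \cite[Chapter 4]{CL}.

Let $\bm V_\pm(\lambda)$ be the first integral in the statement. Multiply \eqref{eq:ode} by $x^{\lambda-1}$ and integrate by parts. The boundary terms vanish for large $\lambda$, since $\gamma>0$. Adding and subtracting the two equations gives
\[
(\lambda+c)\bm V_\mp(\lambda+1)=\bm V_\pm(\lambda)(\lambda+\Th\mp\bB).
\]
By \eqref{eq:rec}, the row vector $\Gamma(\lambda+c)\bm V_\pm(\lambda)\bG_\pm(\lambda)$ has period $2$. Watson's lemma gives $\bm V_\pm(\lambda)=\lambda^{-\gamma}(\eps_i^T+O(1/\lambda))$. Together with \eqref{eq:asym}, this shows that the row vector is $\eps_i^T+O(\lambda^{\eta-1})$. So it equals $\eps_i^T$.
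\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:refl}}\label{sec:main}

We begin with small complex $\bS$, for which all the factors are invertible. Positivity will then carry the result to every admissible pair.

\begin{prop}\label{prop:small}
Let $\bS$ be a complex matrix with $\int\|\bm k(x)\|dx<1/4$, and let $\bB=\bB(\bS)$. Then
\begin{gather}
\bPhi(\lambda;\bS)=\bG_{\Th,\bB}(\lambda)\Gamma(\lambda+\Th),\qquad\Re\lambda\ge0,\label{eq:key1}\\
\bG_{1-\Th,\bB^T}(z)^T\bG_{\Th,\bB}(-z)=\pi^{-1}\sin\pi(\Th-z)-\bS,\qquad z\in\C.\label{eq:key2}
\end{gather}
\end{prop}

\begin{proof}
A subscript $\pm$ will refer to the matrix $\pm\bS$. By \eqref{eq:B}, the functions $\bm g_\pm$ are bounded and continuous, with $\int\|\bm g_\pm\|<1/3$. Also $\bm g_+(0)-\bm g_-(0)=\bB$. Put
\[
\bPhi_\pm(\lambda)=\bPhi(\lambda;\pm\bS),\qquad \bm\Psi_\pm(z)=\bI+\int_{-\infty}^0e^{zx}\bm g_\pm(x)\,dx.
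\]
These functions are holomorphic in the open right half-plane. On its closure they are continuous and bounded, with bounded inverses. Transforming the identity $\bm g=\bm k+(\bm g\mathbf 1_{(-\infty,0)})*\bm k$ gives
\begin{equation}\label{eq:discrete}
\bm\Psi_\pm(z)(\bI\mp\bK(z))=\bPhi_\pm(-z),\qquad z\in\iu\R.
\end{equation}
This is the usual factorisation for Markov random walks \cite{AS,Asm}. Now set
\[
\bm Y_\pm(\lambda)=\bPhi_\pm(\lambda)\Gamma(\lambda+\Th)^{-1},\quad
\bm X_\pm(z)=\bm\Psi_\pm(z)\Gamma(z+1-\Th),\quad
\bm T_\pm(z)=\frac{\sin\pi(\Th-z)}\pi\mp\bS.
\]
By Euler's reflection formula, \eqref{eq:discrete} becomes
\begin{equation}\label{eq:YXT}
\bm Y_\pm(-z)=\bm X_\pm(z)\bm T_\pm(z).
\end{equation}
By Morera's theorem this extends $\bm Y_\pm$ to entire functions, and \eqref{eq:YXT} then holds for $\Re z\ge0$.

Consider the meromorphic function $\bm R(\lambda)=\bm Y_+(\lambda)\bm Y_-(\lambda+1)^{-1}$. It has no poles in $\Re\lambda\ge-1$, and there
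\begin{equation}\label{eq:Rright}
\bm R(\lambda)=\bPhi_+(\lambda)(\lambda+\Th)\bPhi_-(\lambda+1)^{-1}.
\end{equation}
In the strip $-1\le\Re\lambda\le0$, the symbol $\bPhi_+(\lambda)$ here means $\bm\Psi_+(-\lambda)(\bI-\bK(-\lambda))$. By Stirling's formula this is bounded for $|\operatorname{Im}\lambda|\ge1$.

For the other half-plane we use $\bm T_-(z-1)=-\bm T_+(z)$. If $z=-\lambda$ and $\Re z\ge1$, then \eqref{eq:YXT} gives
\begin{equation}\label{eq:Rleft}
\bm R(\lambda)=-\bm X_+(z)\bm X_-(z-1)^{-1}=\bm\Psi_+(z)(\lambda+\Th)\bm\Psi_-(z-1)^{-1}.
\end{equation}
So $\bm R$ is entire and $O(1+|\lambda|)$, and hence is a polynomial of degree at most one. As $\lambda\to+\infty$ we have $\bPhi_\pm(\lambda)=\bI-\bm g_\pm(0)/\lambda+o(1/\lambda)$. Inserting this in \eqref{eq:Rright}, we find
\[
\bm R(\lambda)=\lambda+\Th-\bm g_+(0)+\bm g_-(0)=\lambda+\Th-\bB.
\]
The same argument applies to $-\bS$, with $-\bB$ in place of $\bB$. Thus $\bm Y_\pm$ satisfy \eqref{eq:rec}, and Lemma \ref{lem:G}(ii) gives $\bm Y_\pm=\bG_{\Th,\pm\bB}$. This is \eqref{eq:key1}.

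Finally, let $\hat{\bm Y}_\pm=(\bm X_\pm^{-1})^T$. Equation \eqref{eq:Rleft} and its counterpart for $-\bS$ say that
\[
\hat{\bm Y}_\pm(z)=(z+1-\Th\mp\bB^T)\hat{\bm Y}_\mp(z+1).
\]
Also $\hat{\bm Y}_\pm(z)\Gamma(z+1-\Th)=(\bm\Psi_\pm(z)^{-1})^T=\bI+O(1/z)$ as $z\to+\infty$. Hence $\hat{\bm Y}_+=\bG_{1-\Th,\bB^T}$, and \eqref{eq:YXT} becomes \eqref{eq:key2}.
\end{proof}

Now let $(\Th,\bS)$ be admissible, and replace $\bS$ by $t\bS$ in \eqref{eq:key1} and \eqref{eq:key2}. By Lemmas \ref{lem:conv} and \ref{lem:G}(i), both sides of each identity are holomorphic in $|t|<1$ and continuous in $|t|\le1$. They agree for small $t$. Therefore
\begin{equation}\label{eq:all}
\text{\eqref{eq:key1} and \eqref{eq:key2} hold for $t\bS$ whenever $(\Th,\bS)$ is admissible and $|t|\le1$.}
\end{equation}
We also need a duality property. The kernel \eqref{eq:K} of the pair $(1-\Th,\bS^T)$ is $\bm k(-x)^T$. Moreover,
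\[
\bm g_\ell(0)=\int_{(-\infty,0)^{\ell-1}}\bm k(x_1)\bm k(x_2-x_1)\cdots\bm k(-x_{\ell-1})\,dx.
\]
Transposing and reversing the order of the variables shows that the series \eqref{eq:B} for $(1-\Th,\bS^T)$ sums to $\bB(\bS)^T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula for $\bkap$ follows from Proposition \ref{prop:ladder} and \eqref{eq:all}. By \eqref{eq:F}, the dual MAP is hypergeometric with parameters $(\hat{\bm\phi},\bm\phi,1-\Th,\bm\Delta^{-1}\bS^T\bm\Delta)$. Its series \eqref{eq:B} sums to $\bm\Delta^{-1}\bB^T\bm\Delta$, which gives the formula for $\hat\bkap$. By \eqref{eq:key2}, the right-hand side of \eqref{eq:WH} is $\hat{\bm\phi}(z)(\bI-\bK(z))\bm\phi(-z)=-\bF(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pot}]
Row $i$ of $\bkap(\lambda)^{-1}$ is $\eps_i^T\bG_{\Th,\bB}(\lambda)^{-1}/\Gamma(\lambda+a_i)$. Apply Lemma \ref{lem:mellin} and the uniqueness of Laplace transforms.
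\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}]
(i) The map $\bS\mapsto\bB(\bS)$ is odd and holomorphic near $0$. Its linear part multiplies $s_{ij}$ by $2^{\theta_i-\theta_j}\Gamma(1-\theta_i+\theta_j)\ne0$, so it is locally invertible. By Proposition \ref{prop:small}, the entire function
\[
\pi^{-1}\sin\pi(\Th-z)-\bG_{1-\Th,\bB^T}(z)^T\bG_{\Th,\bB}(-z)
\]
is independent of $z$ and odd in $\bB$ when $\bB$ is small. The same is then true for all $\bB$. The last claim is contained in \eqref{eq:all}.

(ii) Take determinants in \eqref{eq:refl} and use \eqref{eq:det}. For every $\bB$ we obtain
\begin{equation}\label{eq:sines}
\det\big(\sin\pi(\Th-z)-\pi\Sin_{\Th}(\bB)\big)=2^n\prod_r\sin\frac{\pi(\mu_r-z)}2\cos\frac{\pi(\nu_r-z)}2.
\end{equation}
Choose $t<1$ larger than the spectral radius of $\bK(0)$. Then $(\Th,\bS/t)$ is admissible, with $\bm v=(\bI-\bK(0)/t)^{-1}\bm1$. By Lemma \ref{lem:conv}, for $\Re\lambda\ge0$ the matrices $\bI-\bPhi(\lambda;\pm\bS)$ have norm at most $t$ in the supremum norm weighted by $\bm v$. So $\bG_{\Th,\pm\bB}(\lambda)$ is invertible there, for $\bB=\bB(\bS)$. By \eqref{eq:det}, this forces $\Re\mu_r>0$ and $\Re\nu_r>0$. The same argument for $(1-\Th,\bS^T)$ gives $\Re\mu_r<1$ and $\Re\nu_r<1$. The description of the zeros of \eqref{eq:trigdet} now follows from \eqref{eq:sines}.

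Let $\bB'$ be another solution whose eigenvalues $\mu_r,\nu_r$ lie in this strip. By \eqref{eq:refl},
\[
\bG_{\Th,\bB'}(\lambda)\bG_{\Th,\bB}(\lambda)^{-1}=\big(\bG_{1-\Th,\bB^T}(-\lambda)\,\bG_{1-\Th,\bB'^T}(-\lambda)^{-1}\big)^T.
\]
By \eqref{eq:det} and \eqref{eq:asym}, the left-hand side has no poles in $\Re\lambda\ge0$ and tends to $\bI$ at infinity there. The same holds for the right-hand side in $\Re\lambda\le0$. Liouville's theorem gives $\bG_{\Th,\bB'}=\bG_{\Th,\bB}$. Since $\Sin_{\Th}$ is odd, we likewise get $\bG_{\Th,-\bB'}=\bG_{\Th,-\bB}$. Now \eqref{eq:rec} gives $\bB'=\bB$.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

\subsection{Equal $\theta_i$}

For $n=1$, the formula for $\bG$ is \eqref{eq:det}, and \eqref{eq:sines} gives $\Sin_\theta(b)=\sin(\pi b)/\pi$. So in this case \eqref{eq:B} is the Taylor series of $\pi^{-1}\arcsin(\pi s)$. If $\Th=\theta\bI$, then $\bm g_\ell$ is $\bS^\ell$ times a scalar function which does not depend on $n$. Similarly, $\bm e_k$ and $\bm o_k$ are obtained by applying to $\eps_j$ polynomials in $\bB$ which do not depend on $n$ or $j$. The scalar power series therefore carry over to matrices. \qed

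\subsection{Two phases}

Fix $\Th$ with $\delta\ne0$, so that $0<|\delta|<1$, and let $\bar\theta=(\theta_1+\theta_2)/2$. We compute the off-diagonal entries of $\Sin_{\Th}(\bB)$ for every complex $\bB$. Write $b_{11}=\beta-d$, $b_{22}=\beta+d$ and $P=b_{12}b_{21}$. The eigenvalues of $\Th-\bB$ and $\Th+\bB$ are $\bar\theta-\beta\pm m$ and $\bar\theta+\beta\pm m'$, where $m^2=(\delta/2-d)^2+P$ and $m'^2=(\delta/2+d)^2+P$. These two equations are equivalent to
\begin{equation}\label{eq:dP}
d=\frac{m'^2-m^2}{2\delta},\qquad P=-\frac4{\delta^2}\prod_{\pm,\pm}\frac{\delta\pm m\pm m'}2.
\end{equation}
This proves the claim about the diagonal of $\bB$, and shows that every $(\beta,m,m')\in\C^3$ occurs.

The map $\Sin_{\Th}$ commutes with conjugation by diagonal matrices. Writing $s_{ij}$ for the entries of $\Sin_{\Th}(\bB)$, we therefore have
\[
s_{12}=b_{12}h_+,\qquad s_{21}=b_{21}h_-,
\]
where $h_\pm$ are entire functions of $(\beta,d,P)$, and hence of $(\beta,m,m')$. We must show that $h_\pm=1/\omega(\pm\delta)$. This will finish the proof, since $s_{12}s_{21}>0$ then forces $\omega(\pm\delta)$ to be finite.

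\medskip
\noindent\emph{Step 1: the product $h_+h_-$.} Put $\zeta=e^{\iu\pi(z-\bar\theta)}$. Multiplied by $-4\zeta^2$, the left-hand side of \eqref{eq:sines} becomes
\[
(\zeta^2+u_1\zeta-e^{-\iu\pi\delta})(\zeta^2+u_2\zeta-e^{\iu\pi\delta})+4\pi^2s_{12}s_{21}\zeta^2
\]
for some constants $u_1,u_2$. By \eqref{eq:sines}, the roots of this quartic are $\zeta_{1,2}=e^{\iu\pi(-\beta\pm m)}$ and $\zeta_{3,4}=-e^{\iu\pi(\beta\pm m')}$. Let $E_1,E_2,E_3$ be their first three elementary symmetric functions. The coefficients of $\zeta^3$ and $\zeta$ give two linear equations for $u_1,u_2$. Solve them and substitute in the coefficient of $\zeta^2$. With $V=-2\cos\pi\delta$, the result is
\[
16\pi^2s_{12}s_{21}\sin^2\pi\delta=V^3-E_2V^2+(E_1E_3-4)V-(E_1^2+E_3^2-4E_2).
\]
The right-hand side is the resolvent cubic, whose roots are
\[
\zeta_1\zeta_2+\zeta_3\zeta_4=2\cos2\pi\beta,\quad
\zeta_1\zeta_3+\zeta_2\zeta_4=-2\cos\pi(m+m'),\quad
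\zeta_1\zeta_4+\zeta_2\zeta_3=-2\cos\pi(m-m').
\]
Hence
\[
\pi^2s_{12}s_{21}=-\frac{4\cos\pi(\frac\delta2+\beta)\cos\pi(\frac\delta2-\beta)}{\sin^2\pi\delta}\prod_{\pm,\pm}\sin\frac{\pi(\delta\pm m\pm m')}2.
\]
Divide by the expression for $P$ in \eqref{eq:dP} and use Euler's reflection formula. This gives
\begin{equation}\label{eq:hh}
h_+h_-=\frac1{\omega(\delta)\,\omega(-\delta)}.
\end{equation}

\medskip
\noindent\emph{Step 2: the case $P=0$.} Let $b_{21}=0$ and $b_{12}=1$, and let $b_{11},b_{22}$ be small and real. Write $\bG=\bG_{\Th,\bB}$ and $\hat\bG=\bG_{1-\Th,\bB^T}$. These matrices are triangular. Their diagonal entries are given by \eqref{eq:det} with $n=1$, and have no zeros in the closed right half-plane. The $(1,2)$ entry of \eqref{eq:refl} reads
\begin{equation}\label{eq:tri}
\frac{\bG_{12}(-z)}{\bG_{22}(-z)}+\frac{\hat\bG_{21}(z)}{\hat\bG_{11}(z)}=-\frac{h_+}{\hat\bG_{11}(z)\bG_{22}(-z)}.
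\end{equation}
By \eqref{eq:eo} and \eqref{eq:asym}, both $\bG_{12}(\lambda)/\bG_{22}(\lambda)$ and $\hat\bG_{21}(\lambda)/\hat\bG_{11}(\lambda)$ equal $-c_0/\lambda+O(|\lambda|^{-2})$ in that half-plane, where
\[
c_0=\frac{1+\delta+2\beta}{2(1+\delta)}.
\]
Apply $\frac1{2\pi\iu}\int_{-\iu N}^{\iu N}dz$ to \eqref{eq:tri} and let $N\to\infty$. Deforming the contour to a semicircle shows that each term on the left contributes $-c_0/2$. On the right,
\begin{multline*}
\frac1{\hat\bG_{11}(z)\bG_{22}(-z)}=\frac{2^{\delta-1}}\pi\,
\Gamma\Big(\frac{1-\theta_1-b_{11}+z}2\Big)\Gamma\Big(\frac{2-\theta_1+b_{11}+z}2\Big)\\
\times\Gamma\Big(\frac{\theta_2-b_{22}-z}2\Big)\Gamma\Big(\frac{1+\theta_2+b_{22}-z}2\Big).
\end{multline*}
Barnes' first lemma \cite[Theorem 2.4.2]{AAR} states that, for positive $x_1,x_2,y_1,y_2$,
\[
\frac1{2\pi\iu}\int_{\iu\R}\Gamma(x_1+t)\Gamma(x_2+t)\Gamma(y_1-t)\Gamma(y_2-t)\,dt=\frac{\prod_{i,j}\Gamma(x_i+y_j)}{\Gamma(x_1+x_2+y_1+y_2)}.
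\]
It gives
\[
c_0=h_+\,\frac{2^\delta\,\Gamma(\frac{1+\delta}2-\beta)\Gamma(\frac{3+\delta}2+\beta)\Gamma(1+\frac\delta2+d)\Gamma(1+\frac\delta2-d)}{\pi\,\Gamma(2+\delta)}=h_+\,c_0\,\omega(\delta).
\]
In the last step we used that, when $P=0$, the four numbers $(\delta\pm m\pm m')/2$ are $0$, $\delta$ and $\delta/2\pm d$. By analytic continuation in $(\beta,d)$, we have $h_+=1/\omega(\delta)$ on the whole set $\Sigma=\{P=0\}\subset\C^3$. Exchanging the two phases gives $h_-=1/\omega(-\delta)$ on $\Sigma$. By \eqref{eq:dP}, $\Sigma$ is the union of the four planes $m+m'=\pm\delta$ and $m-m'=\pm\delta$, and it is connected.

\medskip
\noindent\emph{Step 3: zeros and growth.} Use $\beta$, $m+m'$ and $m-m'$ as coordinates. The entire function $1/\omega(\delta)$ vanishes exactly on the planes
\[
\beta=\pm\Big(\frac{1+\delta}2+N\Big),\qquad m+m'=\pm(2+\delta+2N),\qquad m-m'=\pm(2+\delta+2N),
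\]
where $N=0,1,\dots$, and it vanishes there to first order. Since $0<|\delta|<1$, none of these is a zero plane of $1/\omega(-\delta)$, and neither is any plane of $\Sigma$. So each zero plane of $1/\omega(\delta)$ contains a point of $\Sigma$ at which $1/\omega(-\delta)\ne0$. By Step 2, $h_-\ne0$ near that point. By \eqref{eq:hh}, $h_+$ vanishes on the plane near that point, and hence on the whole plane.

Thus $h_+\omega(\delta)$ is entire. By symmetry so is $h_-\omega(-\delta)$, and their product is $1$. We can therefore write $h_+\omega(\delta)=e^A$, where $A$ is entire and vanishes on $\Sigma$.

Let $R=1+|\beta|+|m|+|m'|$. Choosing $b_{12}=R^2$ and $b_{21}=P/R^2$, we have $\|\bB\|=O(R^2)$ by \eqref{eq:dP}. Lemma \ref{lem:G}(i) and \eqref{eq:refl} at $z=0$ then give $|h_+|\le Ce^{CR^2}$. On a generic complex line, $e^A$ is thus a quotient of entire functions of order at most $2$. By Hadamard's theorem, $A$ is a polynomial of degree at most $2$ on that line. But the line meets $\Sigma$ in four distinct points. Hence $A=0$, and $h_\pm=1/\omega(\pm\delta)$. \qed

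\subsection{Star-shaped modulators}

A path of odd length in a star joins the centre to a leaf, so \eqref{eq:B} gives the claimed pattern of $\bB$. Fix $j<n$ and put $\delta=\theta_j-\theta_n$. In \eqref{eq:eo}, each $\bm o_k$ is a multiple of $\eps_n$, and the $n$-th entry of each $\bm e_k$ vanishes. For $k\ge1$, the Schur complement formula gives
\[
(\bD_k-\bB\bD_k^{-1}\bB)\eps_n=\frac{\det(\bD_k+\bB)}{\prod_{i<n}(k+\theta_j-\theta_i)}\,\eps_n
=\frac{\prod_{r\le n}(k+\theta_j-\mu_r)}{\prod_{i<n}(k+\theta_j-\theta_i)}\,\eps_n.
\]
Therefore
\[
\bm o_{k+1}=-\frac{b_{nj}}{2^{k+1}}\,\frac{\prod_{r\le n}(1+\theta_j-\mu_r)_k}{\prod_{i<n}(1+\theta_j-\theta_i)_k}\,\eps_n,\qquad k\ge0,
\]
which proves the ${}_nF_{n-1}$ formula. We have $\Re\mu_r\le1$ and $\sum_r\mu_r=\tr\Th$. So, as $k\to\infty$,
\[
\bm o_k=-b_{nj}\,(C_j+o(1))\,2^{-k}\Gamma(k+\delta)\,\eps_n,\qquad
C_j=\frac{\prod_{i<n}\Gamma(1+\theta_j-\theta_i)}{\prod_{r\le n}\Gamma(1+\theta_j-\mu_r)}.
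\]
For integers $N\to\infty$, the binomial series now gives
\[
\bG_{\Th,\bB}(-\theta_j-N)_{nj}=\sum_{k\ge0}\frac{(\bm o_{N+1+k})_n}{k!}=-b_{nj}\,(C_j+o(1))\,2^\delta\,\Gamma(N+1+\delta).
\]
On the other hand, at $z=\theta_j+N$ the $j$-th column of the right-hand side of \eqref{eq:key2} is $-s_{nj}\eps_n$. By \eqref{eq:asym}, the inverse of $\bG_{1-\Th,\bB^T}(z)^T$ is $(\bI+o(1))\Gamma(z+1-\Th)$. Hence
\[
\bG_{\Th,\bB}(-\theta_j-N)_{nj}=-s_{nj}\,(1+o(1))\,\Gamma(N+1+\delta).
\]
Thus $s_{nj}=2^\delta C_jb_{nj}$, which is the formula for $b_{nj}$.

Transposing \eqref{eq:key2} and replacing $z$ by $-z$ gives the same identity for $(1-\Th,\bB^T,\bS^T)$. Conjugation by $\diag(1,\dots,1,-1)$ takes $\Th-\bB$ to $\Th+\bB$, so the eigenvalues of $1-\Th-\bB^T$ are the $1-\mu_r$. The same calculation then gives the formula for $b_{jn}$. \qed

\section{Proof of Theorem \ref{thm:exit} and Proposition \ref{prop:reach}}\label{sec:exit}

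Apply the Lamperti time change of index $\alpha_i$ while $X$ is on ray $i$, and record $\log|X|$ together with the ray. The Lamperti--Kiu exponent of the stable process is known; see \cite{CPR} and \cite[Section 1.2]{KRS}. It shows that we obtain a MAP with exponent
\begin{equation}\label{eq:rayF}
\frac{\Gamma(\alpha_i-z)\Gamma(1+z)}\pi\Big(\mathfrak p_{ij}\sin(\pi\alpha_i\hat\rho_i)-\mathbf 1_{\{i=j\}}\sin\pi(\alpha_i\hat\rho_i-z)\Big).
\end{equation}
Let $(\xi,J)$ be the MAP which corresponds to $\log Y$. Its exponent is \eqref{eq:rayF} in the exit problem, and \eqref{eq:rayF} at $-z$ in the entrance problem. In both cases it has the form \eqref{eq:F}, with the stated $\Th$ and $\bS$ and with
\[
\phi_i(\lambda)=\frac{\Gamma(\lambda+a)}{\Gamma(\lambda+\theta_i)},\qquad
\hat\phi_i(\lambda)=\frac{\Gamma(\lambda+1+\alpha_i-a)}{\Gamma(\lambda+1-\theta_i)}.
\]
These are the ladder exponents of the components \cite{KP}. They satisfy \eqref{eq:H}, because $\Gamma(\lambda+\gamma)/\Gamma(\lambda)$ is a Bernstein function for $\gamma\in(0,1)$. Regularity is inherited from the stable processes, and $\bF(0)\bm1\le0$ because $(\mathfrak p_{ij})$ is substochastic. Theorem \ref{thm:main} gives $\bkap=\bkap_+$, where
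\[
\bkap_\pm(\lambda)=\Gamma(\lambda+a)\,\bG_{\Th,\pm\bB}(\lambda).
\]

\begin{proof}[Proof of Proposition \ref{prop:reach}]
The increments between records are positive, and their conditional laws depend only on the phases. So $\sup\xi$ is finite if and only if there is a last record, almost surely. A record in phase $j$ is the last one with probability $(\bPhi(0;\bS)\bm v)_j/v_j=(\bkap(0)\bm1)_j/v_j$. By \eqref{eq:records}, the height and phase of the last record have law $\bm U_{ij}(dx)(\bkap(0)\bm1)_j$. Now apply Corollary \ref{cor:pot} and put $y=e^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Let $\bm H_+(x,dy)$ be the matrix of measures in the statement. Let $\bm H_-(x,dy)$ be the same matrix with each path weighted by $(-1)^N$, where $N$ is the number of switches in $[0,\tau]$. We first show that, for large $q\ne\lambda$,
\begin{equation}\label{eq:second}
\mathcal H_\pm(q,\lambda):=\int_0^1x^{q-1}\int y^{-\lambda}\,\bm H_\pm(x,dy)\,dx=\frac{\bI-\bkap_\pm(q)^{-1}\bkap_\pm(\lambda)}{q-\lambda}.
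\end{equation}
Apply the strong Markov property at the first passage of $\xi$ above $u=-\log x$. It gives
\[
\Big(\int y^{-\lambda}\bm H_+(e^{-u},dy)\Big)\bkap(\lambda)^{-1}=\int_{(u,\infty)}e^{-\lambda(t-u)}\bm U(dt).
\]
Integrating against $e^{-qu}du$ proves \eqref{eq:second} for the upper sign.

For the lower sign, add the parity of the number of switches to the phase. The result is a hypergeometric MAP with $2n$ phases and switching matrix $\left(\begin{smallmatrix}0&\bS\\ \bS&0\end{smallmatrix}\right)$, and the same identity holds for it. On vectors of the form $(\bm u,-\bm u)$, its first passage matrix acts as $\bm H_-$. By Proposition \ref{prop:ladder}, its ladder exponent acts there as $\bPhi(\lambda;-\bS)\bm\phi(\lambda)$. This equals $\bkap_-(\lambda)$ by \eqref{eq:all} with $t=-1$, and \eqref{eq:second} follows.

We now make a calculation of Christoffel--Darboux type. Put $\bm A_\pm=\Th\mp\bB$. By \eqref{eq:rec},
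\[
\bkap_\mp(q+1)^{-1}=\bkap_\pm(q)^{-1}\frac{q+\bm A_\pm}{q+a},\qquad
\bkap_\pm(\lambda-1)=\frac{\lambda-1+\bm A_\pm}{\lambda-1+a}\,\bkap_\mp(\lambda).
\]
Therefore
\begin{align*}
\mathcal H_\pm(q,\lambda-1)-\mathcal H_\mp(q+1,\lambda)
&=\frac{\bkap_\pm(q)^{-1}}{q+1-\lambda}\left(\frac{q+\bm A_\pm}{q+a}-\frac{\lambda-1+\bm A_\pm}{\lambda-1+a}\right)\bkap_\mp(\lambda)\\
&=\frac{\bkap_\pm(q)^{-1}}{q+a}\,(a-\bm A_\pm)\,\frac{\bkap_\mp(\lambda)}{\lambda-1+a}.
\end{align*}
By Lemma \ref{lem:mellin}, the last expression is $\int_0^1\int_1^\infty x^{q-1}y^{-\lambda}\bm Z_\pm(x,y)\,dy\,dx$. Uniqueness of Mellin transforms gives
\begin{equation}\label{eq:CD}
y\,\bm H_\pm(x,dy)-x\,\bm H_\mp(x,dy)=\bm Z_\pm(x,y)\,dy
\end{equation}
as measures on $[1,\infty)$, for almost every $x$.

Test \eqref{eq:CD} against a continuous function of compact support. The right-hand side is continuous in $x$. The left-hand side is right-continuous in $u=-\log x$, because first passage times are right-continuous in the level and the paths are right-continuous. So \eqref{eq:CD} holds for every $x\in(0,1)$. Eliminating $\bm H_-$ between the two equations gives $(y^2-x^2)\bm H_+(x,dy)=(y\bm Z_++x\bm Z_-)\,dy$.
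\end{proof}

\end{document}
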